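\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\qed}{\mbox{}\hfill\rule{0.5em}{0.809em}}
\newenvironment{proof}{\noindent{\bf Proof.} }{\qed\par\medskip}
\newcommand{\fk}[5]{(#1;\,#2,\,#3,\,#4\mbox{-}#5)}

\begin{document}

\title{A short proof that minimal nonperfectly weight divisible fork-free graphs are claw-free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fork is the five-vertex tree that arises when one edge of the claw $K_{1,3}$ is subdivided. A graph is perfectly weight divisible if, under any positive integral vertex weights, each of its nonempty induced subgraphs has a set of vertices that induces a perfect graph and meets all of its heaviest cliques. Xu and Zhuang showed that a fork-free graph which is minimal without this property is claw-free. In this paper, we give a short proof of their theorem. We deduce it from a structural statement: if a fork-free graph has a claw and no homogeneous set, then the nonneighbors of some vertex induce a perfect graph. The proof involves no odd holes or antiholes, and does not use the Strong Perfect Graph Theorem.
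\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $G$ be a graph, $v\in V(G)$ and $X\subseteq V(G)$. We write $G[X]$ for the subgraph induced by $X$, and $u\sim v$ if $u$ and $v$ are adjacent. The set of neighbors of $v$ is $N(v)$, and $N_H(v)=N(v)\cap V(H)$ for an induced subgraph $H$. Let $M(X)$ be the set of vertices outside $X$ with no neighbor in $X$, and let $M(v)=M(\{v\})$. A vertex outside $X$ is {\em complete} to $X$ if it is adjacent to all vertices of $X$, {\em anticomplete} to $X$ if it is adjacent to none, and {\em mixed} on $X$ otherwise. We call $X$ a {\em homogeneous set} if $1<|X|<|V(G)|$ and no vertex is mixed on $X$. We call $X$ {\em anticonnected} if the complement of $G[X]$ is connected, and the maximal anticonnected subsets of a set are its {\em anticomponents}. The empty set counts as a clique.

A {\em triad} is a stable set of three vertices. A {\em claw} consists of a triad and a vertex complete to it, called its {\em center}. We say that $\fk{c}{a}{b}{d}{e}$ is a {\em fork} if these five vertices induce exactly the edges $ca$, $cb$, $cd$ and $de$. A graph is {\em $F$-free} if none of its induced subgraphs is isomorphic to $F$.

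A graph is {\em perfect} if the chromatic number $\chi$ and the clique number $\omega$ agree on all of its induced subgraphs. Given a positive integral weight function $h$ on $V(G)$, let $\omega_h(G)$ be the largest weight of a clique of $G$, and call the cliques of this weight {\em heaviest}. A partition $(A,B)$ of $V(G)$ is an {\em $h$-perfect division} if $G[A]$ is perfect and $\omega_h(G[B])<\omega_h(G)$. The second condition says that $A$ meets every heaviest clique. We call $G$ {\em perfectly weight divisible} if each nonempty induced subgraph of $G$ has an $h$-perfect division for every such $h$, and {\em perfectly divisible} if this holds for $h\equiv 1$. These notions come from Ho\`ang \cite{H2018} and from Chudnovsky and Sivaraman \cite{CS2019}.

Perfectly divisible graphs satisfy $\chi\le\binom{\omega+1}{2}$. For fork-free graphs, Liu {\em et al.} \cite{LSWY2023} obtained the bound $\chi\le 7\omega^2$, and Sivaraman proposed the following.

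\begin{conjecture}\label{conj}{\em\cite{KKS2022}}
Every fork-free graph is perfectly divisible.
\end{conjecture}

Karthick {\em et al.} \cite{KKS2022} and Wu and Xu \cite{WX2024} verified the conjecture for several subclasses. Call a graph {\em minimal nonperfectly weight divisible} ({\bf MNPWD}) if it is not perfectly weight divisible while all of its proper induced subgraphs are. Xu and Zhuang reduced the weighted form of Conjecture~\ref{conj} to claw-free graphs with the next theorem.

\begin{theorem}\label{miniclaw}{\em\cite{XZ}}
If $G$ is fork-free and MNPWD, then $G$ is claw-free.
\end{theorem}

Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ2026} have since settled the claw-free case, using the structure theorem of Chudnovsky and Seymour, and so proved that all fork-free graphs are perfectly weight divisible. They quote Theorem~\ref{miniclaw} as their first step, so their work gives no independent proof of it.

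The proof in \cite{XZ} uses the Strong Perfect Graph Theorem \cite{CRST2006} and lemmas from \cite{WX2024} to find an odd hole among the nonneighbors of a claw center. It then sorts the vertices around the hole into classes, determines the adjacencies between the classes, builds a perfect division to exclude the so-called odd parachutes, and ends with an induction on the distance from the hole. In this paper, we avoid all of these steps by choosing the claw center suitably. We prove the following theorem, which does not involve weights or divisions, and from which Theorem~\ref{miniclaw} follows in a few lines.

\begin{theorem}\label{structure}
Let $G$ be a fork-free graph with no homogeneous set. If $G$ has a claw, then it has a claw center $v$ such that $G[M(v)]$ is perfect.
\end{theorem}

The closest earlier results are those of Karthick {\em et al.} \cite{KKS2022}, who proved Theorem~\ref{structure} when $G$ also excludes one further five-vertex graph, the dart or the banner. The plan of looking for a homogeneous set or a vertex $v$ with $G[M(v)]$ perfect comes from \cite{CS2019,KKS2022}, and is also followed in \cite{XZ}. Taking a maximal anticonnected set together with its common neighbors is a familiar device in the theory of perfect graphs (see \cite{CRST2006}). To our knowledge, the new points are its use to select the claw center (Lemma~\ref{center}), and the way this choice is exploited in Section~\ref{sec3}. The only results that we use without proof are the classical facts in Lemma~\ref{perfect}.

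Section~\ref{sec2} contains the lemmas on homogeneous sets and claws. Theorems~\ref{miniclaw} and \ref{structure} are proved in Section~\ref{sec3}.

\section{Graphs without homogeneous sets}\label{sec2}

We begin with two known lemmas. To {\em substitute} a graph $G_2$ for a vertex $x$ of a graph $G_1$ is to replace $x$ by a copy of $G_2$ and join all vertices of this copy to all former neighbors of $x$.

\begin{lemma}\label{perfect}
{\em (a)} {\em\cite{L1972}} Substituting a perfect graph for a vertex of a perfect graph gives a perfect graph.

{\em (b)} {\em (See \cite{G1980}.)} A graph is perfect if its vertex set is the union of two cliques, or the union of a clique and a stable set.
\end{lemma}

A graph is {\em minimal imperfect} if it is not perfect but its proper induced subgraphs are. A graph with a homogeneous set arises by substitution from two of its proper induced subgraphs. Hence, by Lemma~\ref{perfect}(a), a minimal imperfect graph has no homogeneous set. Chudnovsky and Sivaraman proved the analogue for MNPWD graphs, and we include the argument for completeness.

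\begin{lemma}\label{homoset}{\em\cite{CS2019}}
An MNPWD graph has no homogeneous set.
\end{lemma}
\begin{proof}
Let $G$ be MNPWD. By minimality, there is an $h$ for which $G$ itself has no $h$-perfect division. Suppose that $X$ is a homogeneous set, and let $x\in X$. Let $G'=G-(X\setminus\{x\})$, and let $h'$ agree with $h$ on $V(G')$ except that $h'(x)=\omega_h(G[X])$. Then $\omega_{h'}(G')=\omega_h(G)$. Take an $h'$-perfect division $(A',B')$ of $G'$ and an $h$-perfect division $(A'',B'')$ of $G[X]$. Let $A=(A'\setminus\{x\})\cup A''$ if $x\in A'$, and let $A=A'$ otherwise. By Lemma~\ref{perfect}(a), $G[A]$ is perfect.

Let $K$ be a heaviest clique of $G$. If $K\cap X=\emptyset$, then $K$ is heaviest in $G'$, and so meets $A'\setminus\{x\}$. Otherwise, $K\cap X$ is heaviest in $G[X]$ and $(K\setminus X)\cup\{x\}$ is heaviest in $G'$. Then either $A'$ meets $K\setminus X$, or $x\in A'$ and $A''$ meets $K\cap X$. In every case $A$ meets $K$, so $(A,V(G)\setminus A)$ is an $h$-perfect division of $G$, a contradiction.
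\end{proof}

The next lemma holds for every claw. Its arguments appear in the dart-free and banner-free cases of \cite{KKS2022}.

\begin{lemma}\label{claw}
Let $G$ be a fork-free graph with no homogeneous set, let $v\in V(G)$, and let $S\subseteq N(v)$ be a triad. Then

{\em (a)} no vertex of $M(v)$ has exactly one neighbor in $S$, and

{\em (b)} $M(S\cup\{v\})$ is a stable set.
\end{lemma}
\begin{proof}
Let $S=\{s_1,s_2,s_3\}$. If $s_1$ is the only neighbor in $S$ of some $x\in M(v)$, then $\fk{v}{s_2}{s_3}{s_1}{x}$ is a fork. This proves (a).

Suppose that $G[M(S\cup\{v\})]$ has a component $D$ with at least two vertices. Some vertex $p$ is mixed on $V(D)$, and so $D$ has an edge $qr$ with $p\sim q$ and $p\not\sim r$. Since $D$ is a component, $p$ lies outside $S\cup\{v\}$ and has a neighbor in $S\cup\{v\}$. In fact, $p$ has at least two neighbors in $S$. This follows from (a) if $p\not\sim v$; and if $p\sim v$, then two nonneighbors $s_i,s_j$ of $p$ would give the fork $\fk{v}{s_i}{s_j}{p}{q}$. Say $p\sim s_1$ and $p\sim s_2$. Then $\fk{p}{s_1}{s_2}{q}{r}$ is a fork, a contradiction. This proves (b).
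\end{proof}

Now we choose the claw center.

\begin{lemma}\label{center}
Let $G$ be a graph with a claw and with no homogeneous set. Then $G$ has a claw center $v$ such that $N(v)$ is anticonnected and $v$ is the only vertex complete to $N(v)$.
\end{lemma}
\begin{proof}
Choose $W\subseteq V(G)$ maximal such that $W$ is anticonnected, $W$ contains a triad, and some vertex is complete to $W$. The triad of a claw shows that such sets exist. Let $T$ be the set of vertices complete to $W$.

Let $z\notin W\cup T$. Then $z$ has a nonneighbor in $W$, so $W\cup\{z\}$ is anticonnected. By the maximality of $W$, the vertex $z$ is anticomplete to $T$. As every vertex of $W$ is complete to $T$, no vertex is mixed on $T$. Since $T$ is not a homogeneous set, it consists of a single vertex $v$, and $N(v)=W$. This proves Lemma~\ref{center}.
\end{proof}

\section{Proof of Theorems~\ref{miniclaw} and \ref{structure}}\label{sec3}

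\noindent{\bf Proof of Theorem~\ref{structure}}: Let $v$ be as in Lemma~\ref{center}, and let $S\subseteq N(v)$ be a triad. Suppose that $G[M(v)]$ is not perfect, and let $H$ be a minimal imperfect induced subgraph of it. We will partition $V(H)$ into a clique and a stable set.

The first claim is the counterpart, for minimal imperfect graphs, of a lemma of Wu and Xu \cite{WX2024} on odd holes.

\begin{claim}\label{either}
For each $w\in N(v)$, either $w$ is complete to $V(H)$ or $N_H(w)$ is a clique.
\end{claim}
\begin{proof}
Suppose that neither holds. Then $N_H(w)$ has an anticomponent $X$ with $1<|X|<|V(H)|$. Since $H$ has no homogeneous set, some $c\in V(H)\setminus X$ is mixed on $X$. Every vertex of $N_H(w)\setminus X$ is complete to $X$, so $c\not\sim w$. As $X$ is anticonnected, it has nonadjacent vertices $a$ and $b$ with $c\sim a$ and $c\not\sim b$. Then $\fk{w}{v}{b}{a}{c}$ is a fork, a contradiction.
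\end{proof}

\begin{claim}\label{clique}
For each $w\in N(v)$, the set $N_H(w)$ is a clique.
\end{claim}
\begin{proof}
Otherwise, by Claim~\ref{either}, some vertex of $N(v)$ is complete to $V(H)$. Not all of them are, because no vertex of $H$ is complete to $N(v)$. As $N(v)$ is anticonnected, it therefore has nonadjacent vertices $w$ and $w'$ such that $w$ is complete to $V(H)$ and $w'$ is not. By Claim~\ref{either}, $N_H(w')$ is a clique. By Lemma~\ref{perfect}(b), $V(H)\setminus N_H(w')$ is not a clique, so it has nonadjacent vertices $a$ and $b$. Then $\fk{w}{a}{b}{v}{w'}$ is a fork, a contradiction.
\end{proof}

Let $Q$ be the set of vertices of $H$ that have a neighbor in $S$. By Lemma~\ref{claw}(a), each of them is adjacent to at least two of the three vertices of $S$. So any two vertices of $Q$ have a common neighbor in $S$, and are adjacent by Claim~\ref{clique}. Thus $Q$ is a clique. The set $V(H)\setminus Q$ lies in $M(S\cup\{v\})$, and is stable by Lemma~\ref{claw}(b). Now $H$ is perfect by Lemma~\ref{perfect}(b), a contradiction. This proves Theorem~\ref{structure}.\qed

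\medskip

\noindent{\bf Proof of Theorem~\ref{miniclaw}}: Suppose that a fork-free MNPWD graph $G$ has a claw. By Lemma~\ref{homoset} and Theorem~\ref{structure}, $G[M(v)]$ is perfect for some vertex $v$, and hence so is $G[M(v)\cup\{v\}]$. Every clique in $N(v)$ can be enlarged by $v$, so $(M(v)\cup\{v\},N(v))$ is an $h$-perfect division of $G$ for every positive integral weight function $h$. Since all proper induced subgraphs of $G$ are perfectly weight divisible, so is $G$, a contradiction. This proves Theorem~\ref{miniclaw}.\qed

\end{document}
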